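\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{Palette sparsification from variable lists via random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the following theorem of Kahn and Kenney.
Fix $\delta>0$. If each vertex $v$ of an $n$-vertex graph with degrees at most $D$
independently keeps a random set $L_v$ of $(1+\delta)\ln n$ colors from a list $S_v$ of size $D+1$,
then with probability $1-o(1)$ the graph can be properly colored from the $L_v$'s.

The proof analyzes a single random recoloring process and is self-contained.
It uses no sparse--dense decomposition, Local Lemma, nibble or matching theorem.
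\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a graph on a set $V$ of $n$ vertices. Given sets of colors $L=(L_v:v\in V)$, we call $G$
\emph{$L$-colorable} if it has a proper coloring in which each $v$ gets a color from $L_v$.
Here the sets will be random: we start with arbitrary lists $S_v$, each of size at least $\ell$,
and choose the $L_v$'s independently, with $L_v$ a uniform $\ell$-subset of $S_v$.
Our purpose is to give a short proof of the main theorem of Kahn and Kenney \cite{KK2}.
(Logarithms are natural.)

\begin{thm}\label{main}
Fix $\delta>0$ and let $\ell=\lfloor(1+\delta)\log n\rfloor$.
If $G$ has maximum degree at most $D$ and every $S_v$ has size $D+1$,
then the probability that $G$ is $L$-colorable tends to $1$ as $n\to\infty$.
\end{thm}

\noindent
The convergence is uniform in $G$, $D$ and the $S_v$'s. The leading constant 1 cannot be lowered,
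as one sees by taking $G=K_n$ with all $S_v$'s equal.

The first result of this kind was the palette sparsification theorem of Assadi, Chen and Khanna
\cite{ACK}, in which every $S_v$ is $\{1,\ldots,D+1\}$ and $\ell=C\log n$ for a large constant $C$.
Variable lists were introduced by Alon and Assadi \cite{AA}. Kahn and Kenney obtained the optimal
constant for equal lists in \cite{KK1}, and then Theorem~\ref{main}.

The proof in \cite{KK2}, the only earlier one we know, splits $G$ into a sparse part and dense clusters.
The sparse part is colored using martingale concentration, the Local Lemma and a theorem of
Reed and Sudakov \cite{RS}. The clusters are colored using Hall's theorem, in several regimes,
and some steps are imported from \cite{KK1}.
Simpler arguments are known for weaker statements. Ashvinkumar and Kenney \cite{AK} derive the
theorem of \cite{ACK} from a spread measure on colorings; this again uses the decomposition, and does not
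give the optimal constant. Assadi and Yazdanyar \cite{AY} (see also McGregor \cite{McG}) show that
greedy coloring works if the sampled lists may have unequal sizes, averaging $O(\log^2n)$.

The present proof treats all graphs, all lists and all values of $D$ alike. Its one probabilistic tool is
a Chernoff bound, whose short proof is included.
Section~\ref{Sketch} describes the argument and the earlier ideas on which it draws.

\section{Sketch}\label{Sketch}

Give each $v$ an infinite sequence of uniform colors from $S_v$, all choices independent, and take $L_v$ to consist
of the first $\ell$ distinct terms; this produces the right distribution.
We say $v$ \emph{draws} a color when we reveal the next term of its sequence.
It is enough to describe a procedure that, with probability $1-o(1)$, properly colors $G$ so that
\begin{equation}\label{goal}
\text{each vertex draws at most $\ell$ times and ends with a color it has drawn.}
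\end{equation}
We keep a proper partial coloring, with uncolored set $U$, and work in rounds.

\medskip\noindent
\textbf{Walks.}
In each round a random \emph{root} $v\in U$ draws a color. If no neighbor has this color, we have
gained a vertex. If exactly one neighbor has it, then $v$ takes it away from that neighbor, which draws in its turn,
and so on. We give up if the color is on two or more neighbors, and we also quit at a small random rate.

For a small $\eps$, this rate can be set so that the walk succeeds with probability at least about $\eps$
and costs each vertex it visits at most $\eps/|U|$ draws in expectation, \emph{whatever the current coloring}.
Suppose a clock $s$ advances by $1/|U|$ in each round. Then $|U|$ should fall at least as fast as
$ne^{-\eps s}$, while each vertex pays at most about $\eps s$. So we finish by the time $\eps s\approx\log n$,
and this is the source of the constant 1.

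\medskip\noindent
\textbf{Sharing the cost.}
A vertex can still overspend in two ways. First, it may be visited unusually often. We then
\emph{retire} it, and later walks avoid it. Second, it may be the root too often. So after a failed walk the root
draws once more and \emph{evicts} the neighbors holding the color drawn. This passes the burden
to other vertices and does not increase $|U|$ in expectation.

\medskip
Several ingredients have precedents. Moving an uncolored vertex along a path is an old device; see
Panconesi and Srinivasan \cite{PS}. Goel, Kapralov and Khanna \cite{GKK} use truncated random
alternating walks to find perfect matchings in regular bipartite graphs, and our walk is a coloring
analogue of theirs. Flin, Ghaffari, Halld\'orsson, Kuhn and Nolin \cite{FGHKN} use augmenting paths inside
dense clusters for palette sparsification. Recoloring with colors held by at most one neighbor, together with a
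count like Observation~\ref{free}, appears in Bhattacharya, Chakrabarty, Henzinger and Nanongkai \cite{BCHN}.
Finally, eviction is close to the random recoloring studied in \cite{CS,BLMMSTW}, where the quantity bounded is the total
number of draws rather than the number at each vertex.

Section~\ref{Prelim} has two elementary preliminaries. Section~\ref{Coloring} defines the process and
deduces Theorem~\ref{main} from Lemmas~\ref{Lwalk} and \ref{Lalarm}, which are proved in
Sections~\ref{Walks} and \ref{Concentration}.

\medskip\noindent
\textbf{Usage.}
We write $x\sim y$ for adjacency and $N(x)$ for neighborhood. Asymptotic notation refers to
$n\to\infty$ with $\delta$ fixed, and $n$ is assumed large. Throughout,
\[
q=D+1,\qquad t=\log n,\qquad \alpha=\min\{\delta,1\}/6,\qquad \eps=t^{-1/10},\qquad \beta=\eps(1-3\eps).
\]
Note that $q\ge\ell\ge t$, so $\eps q\to\infty$.

\section{Preliminaries}\label{Prelim}

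Given a partial coloring, call $\gamma\in S_y$ \emph{free} at $y$ if no neighbor of $y$ has color $\gamma$,
and \emph{repeated} at $y$ if at least two do.

\begin{obs}\label{free}
If $y$ has $f$ free colors, $r$ repeated colors and $j$ uncolored neighbors, then $f\ge 1+j+r$.
\end{obs}

\begin{proof}
Counting neighbors of $y$ gives $j+(q-f-r)+2r\le D=q-1$.
\end{proof}

We use the following standard form of the Chernoff bound.

\begin{lemma}\label{Chernoff}
Let $X_1,\ldots,X_N\ge0$ be adapted to a filtration $(\F_i)$, and let $Z=\sum X_i$.

\noindent
{\rm (a)} Let $z>1$. If $\E[z^{X_i}\mid\F_{i-1}]\le e^{\mu_i}$, where $\mu_i$ is $\F_{i-1}$-measurable and
$\sum\mu_i$ is always at most the constant $\mu$, then $\pr(Z\ge k)\le e^{\mu}z^{-k}$.

\noindent
{\rm (b)} If always $X_i\le m$ and $\sum\E[X_i\mid\F_{i-1}]\le\mu$, then for $k>\mu>0$,
\[
\pr(Z\ge k)\le\min\left\{\exp\left[-\frac{(k-\mu)^2}{2km}\right],\ \left(\frac{e\mu}{k}\right)^{k/m}\right\}.
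\]
\end{lemma}

\begin{proof}
For (a), successive conditioning gives $\E[z^Ze^{-\sum\mu_i}]\le1$; now use Markov's inequality.
For (b), take $z=(k/\mu)^{1/m}$. By convexity $z^x\le1+x(k/\mu-1)/m$ on $[0,m]$, so (a) gives
$\pr(Z\ge k)\le[e^{k-\mu}(\mu/k)^k]^{1/m}$. This implies the second bound, and also the first, since
$\log(1-u)\le-u-u^2/2$ for $u=1-\mu/k$.
\end{proof}

\section{Coloring $G$}\label{Coloring}

We first define the walk. Its input is a proper partial coloring $\sigma$ with uncolored set $U$, a root
$v\in U$, and a set $A\subseteq V$ of \emph{retired} vertices (which may include $v$) satisfying
\begin{equation}\label{thin}
|N(x)\cap A|\le\eps q\qquad\text{for all }x\in V.
\end{equation}
During the walk $U$ and $A$ keep their initial values, as do the numbers
\[
a_y=\max\{1,|N(y)\cap U|\}.
\]
The walk carries an uncolored vertex, the \emph{hole}, which is initially $v$.
In a \emph{trial}, the hole $y$ draws a color $\gamma$ and, according to the current coloring, one of four things happens.
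\begin{itemize}
\item If $\gamma$ is free at $y$, then $y$ takes $\gamma$ and the walk \emph{succeeds}.
\item If $\gamma$ is repeated at $y$, the walk \emph{fails}.
\item If exactly one neighbor $u$ has color $\gamma$, and $u\notin A$, then $y$ takes $\gamma$, while $u$ loses
its color and becomes the hole. This is a \emph{move} to $u$.
\item If exactly one neighbor $u$ has color $\gamma$, and $u\in A$, nothing changes. This is a \emph{stall}.
\end{itemize}

\medskip\noindent
\textbf{Walk.}
Make an \emph{opening} trial at $v$, and fail if it is a stall. Then take \emph{turns} until the walk succeeds or fails.
In a turn with the hole at $y$, \emph{quit} (and so fail) with probability $a_y/(\eps q+a_y)$, and otherwise make a trial.
Trials made in turns are called \emph{ordinary}. If the walk fails, restore $\sigma$.

\medskip
The coloring stays proper, and until the walk ends the uncolored vertices are the hole and the members of $U\setminus\{v\}$.
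So success leaves exactly $U\setminus\{v\}$ uncolored. Note also that no ordinary trial is made at a vertex of $A$.

\begin{lemma}\label{Lwalk}
Assume \eqref{thin}.

\noindent
{\rm (a)} From any root, the walk succeeds with probability at least $\beta$.

\noindent
{\rm (b)} Let the root be uniform from $U$, let $B$ be a set of $b\ge1$ vertices, and let $X$ be the number of
ordinary trials made at vertices of $B$. Then for all integers $j\ge1$,
\[
\pr(X\ge j)\le\frac{\eps b}{|U|}\,(3\eps b)^{j-1}.
\]
\end{lemma}

The process keeps a clock $s$ and two counters for each vertex $y$: the number $R_y$ of rounds so far with root $y$,
and the number $W_y$ of ordinary trials so far at $y$, including those in failed walks. Between rounds we set
\[
A=\{y:W_y\ge(1+3\alpha)t\}.
\]

\medskip\noindent
\textbf{Process.}
Start with all vertices uncolored and $s=0$. A \emph{round}, starting with uncolored set $U$, goes as follows.
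\begin{itemize}
\item[(I)] Add $1/|U|$ to $s$, choose $v$ uniformly from $U$, and run the walk with root $v$.
\item[(II)] If the walk fails, $v$ draws one more color $\gamma$. If at most $\eps^{-2}$ neighbors of $v$ have
color $\gamma$, then $v$ takes $\gamma$, and these neighbors become uncolored and are said to be \emph{evicted}.
Otherwise $v$ stays uncolored, and we say $v$ itself is evicted.
\end{itemize}
Stop after the first round at the end of which $U=\emptyset$ or one of the following \emph{alarms} holds:
\begin{itemize}
\item[(E1)] $U\ne\emptyset$ and $\eps s\ge(1+\alpha)t$;
\item[(E2)] $\sum_{y\sim x}R_y\ge M:=\lceil q\sqrt t\,\rceil$ for some $x$;
\item[(E3)] $R_y\ge\alpha t$ for some $y$;
\item[(E4)] $|N(x)\cap A|>\eps q$ for some $x$;
\item[(E5)] some $W_y$ grew by more than $\alpha t$ in the round just completed.
\end{itemize}

\medskip
By (E4), every walk we run satisfies \eqref{thin}. A round adds at most 1 to $s$ and adds 1 to a single $R_y$,
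so at all times, including the end,
\begin{equation}\label{caps}
\eps s\le(1+\alpha)t+\eps,\qquad \sum_{y\sim x}R_y\le M\ \ \forall x,\qquad R_y\le\alpha t+1\ \ \forall y.
\end{equation}
In particular there are at most $n(\alpha t+1)$ rounds.

\begin{lemma}\label{Lalarm}
The probability that some alarm holds when the process stops is $o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the process stops with no alarm. Then $G$ is properly colored, and each vertex has a color that it drew.
Every $R_y$ is less than $\alpha t$. Every $W_y$ is less than $(1+4\alpha)t$, since $W_y$ grows only in rounds
that begin with $W_y<(1+3\alpha)t$, and then by at most $\alpha t$. Apart from ordinary trials, $y$ draws only when it
is the root, and then at most twice. So its number of draws is at most
\[
2R_y+W_y<(1+6\alpha)t\le(1+\delta)\log n,
\]
which gives \eqref{goal}.
\end{proof}

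\section{Proof of Lemma~\ref{Lwalk}}\label{Walks}

In each turn we quit with probability at least $1/(\eps q+1)$. So the walk ends almost surely and,
given the history through any trial,
\begin{equation}\label{length}
\text{the expected number of later trials is at most }\sum_{i\ge1}\left(\frac{\eps q}{\eps q+1}\right)^i=\eps q.
\end{equation}

\medskip\noindent
\emph{Proof of} (a).
Let $P$ be the probability of success. There are three ways to fail.

The opening trial is a stall with probability at most $\eps$, by \eqref{thin}.

By Observation~\ref{free}, any trial is at least as likely to draw a free color as a repeated one.
Summing over trials, the probability of failing through a repeated color is at most $P$.

In any turn the hole $y$ has at least $|N(y)\cap U|-1$ uncolored neighbors, and so, by Observation~\ref{free},
at least $a_y$ free colors. The probability of succeeding in this turn is therefore at least
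\[
\frac{\eps q}{\eps q+a_y}\cdot\frac{a_y}{q}=\eps\cdot\frac{a_y}{\eps q+a_y},
\]
which is $\eps$ times the probability of quitting in it. Summing over turns, we quit with probability at most $P/\eps$.

Thus $1-P\le\eps+P+P/\eps$, and $P\ge\eps(1-\eps)/(1+2\eps)\ge\beta$. \qed

\medskip\noindent
\emph{Proof of} (b).
Let $g_k(y)$ be the sum, over all roots $v\in U$, of the expected number of trials at $y$ in the first $k$ turns of
the walk from $v$. We claim that
\begin{equation}\label{flow}
g_k(y)\le\eps\qquad\text{for all $k$ and $y$.}
\end{equation}
If $k=0$ or $y\in A$, then $g_k(y)=0$. For $y\notin A$, a turn begins with the hole at $y$ only if the preceding trial
was a move to $y$ or an ordinary trial that stalled at $y$. Whatever the history, a trial at a neighbor of $y$ is a move to $y$
with probability at most $1/q$, since it must draw the current color of $y$; and a trial at $y$ stalls with probability at most
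$|N(y)\cap A|/q$. So, by induction,
\begin{align*}
g_{k+1}(y)&\le\frac{\eps q}{\eps q+a_y}\left[\frac{|N(y)\cap U|}{q}+\sum_{u\in N(y)\setminus A}\frac{g_k(u)}{q}
+\frac{|N(y)\cap A|}{q}\,g_k(y)\right]\\
&\le\frac{\eps q}{\eps q+a_y}\left[\frac{a_y}{q}+\eps\right]=\eps,
\end{align*}
where the first term in brackets accounts for opening trials. This proves \eqref{flow}, and averaging over roots gives
$\pr(X\ge1)\le\E X\le\eps b/|U|$.

Now condition on the history up to the $j$th ordinary trial in $B$, just before its color is drawn.
For there to be another trial in $B$, either this trial must stall, or this or a later trial must be a move to a vertex of $B$.
The stall has probability at most $\eps$, and each trial is a move into $B$ with conditional probability at most $b/q$.
So \eqref{length} and $\eps q\ge1$ give
\[
\pr(X\ge j+1\mid X\ge j)\le\eps+(1+\eps q)\,b/q\le3\eps b,
\]
and (b) follows. \qed

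\section{Concentration}\label{Concentration}

Here we prove Lemma~\ref{Lalarm}, taking the alarms in order. In applications of Lemma~\ref{Chernoff}
the index $i$ runs over rounds, with $X_i=\mu_i=0$ once the process has stopped.

\medskip\noindent
\emph{Alarm} (E1).
A successful walk reduces $|U|$ by 1. Step (II) removes $v$ from $U$ and adds the evicted vertices.
Their number is at most the number of neighbors of $v$ with color $\gamma$, which has expectation at most $D/q<1$.
So by Lemma~\ref{Lwalk}(a), a round that starts from $U$ ends with an uncolored set of expected size at most
\[
|U|-\beta\le|U|e^{-\beta/|U|}.
\]
Thus $|U|e^{\beta s}$, observed between rounds, is a supermartingale with initial value $n$. By Markov's inequality, (E1) holds at the end
with probability at most
\[
n\exp[-(1-3\eps)(1+\alpha)t]=n^{-\alpha+o(1)}.
\]

\medskip\noindent
\emph{Alarms} (E2) \emph{and} (E3).
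A vertex that has been a root must be evicted before it can be a root again, so $y$ is evicted at least $R_y-1$ times.

Condition on the history up to and including the choice of the root $v$ of a round. A given neighbor of $v$ is evicted only if
the walk fails and $v$ then draws that neighbor's color, which has probability at most $(1-\beta)/q$. The root itself is evicted
with probability at most $\eps^2$, since at most $\eps^2D$ colors appear more than $\eps^{-2}$ times on $N(v)$.
So, by \eqref{caps}, the sum over all rounds of the conditional probability that $y$ is evicted is at most
\begin{equation}\label{evict}
\frac{1-\beta}{q}\sum_{v\sim y}R_v+\eps^2R_y\ \le\ (1-\beta)\frac Mq+\eps^2R_y.
\end{equation}

For (E2), fix $x$ and let $X_i\le\eps^{-2}$ be the number of vertices of $N(x)$ evicted in round $i$.
Summing \eqref{evict} over $y\sim x$ shows that Lemma~\ref{Chernoff}(b) applies with
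\[
\mu=(1-\beta+\eps^2)M=(1-\eps+4\eps^2)M.
\]
If (E2) holds at $x$, then $\sum X_i\ge k:=M-D\ge(1-\eps^5)M$. Since $k-\mu\ge\eps M/2$ and $M\ge t^{3/2}$, this has probability at most
\[
\exp[-\eps^4M/8]\le\exp[-t^{1.1}/8]=n^{-\omega(1)}.
\]

For (E3), fix $y$ and let $X_i$ indicate that $y$ is evicted in round $i$. By \eqref{evict} and \eqref{caps},
Lemma~\ref{Chernoff}(b) applies with $m=1$ and $\mu=M/q+\eps^2(\alpha t+1)=o(t)$. With $k=\alpha t-1$ it gives
\[
\pr(R_y\ge\alpha t)\le(e\mu/k)^k=n^{-\omega(1)}.
\]
Union bounds over $x$ and $y$ dispose of both alarms.

\medskip\noindent
\emph{Alarm} (E4).
Let $b=\lceil2/\alpha^2\rceil$ and $z=1+\alpha$. Fix a set $B$ of $b$ vertices, and let $X_i$ be the number of ordinary trials
in $B$ in round $i$. Given the history before that round, Lemma~\ref{Lwalk}(b) yields
\[
\E z^{X_i}=1+\alpha\sum_{j\ge1}z^{j-1}\pr(X_i\ge j)\le e^{\mu_i},\qquad\text{where }\
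\mu_i=\frac{\alpha\eps b}{(1-3\eps bz)|U|}.
\]
The terms $1/|U|$ add up to $s$, so $\sum\mu_i\le(\alpha+\alpha^2+o(1))bt$ by \eqref{caps}.
If $B\subseteq A$ at the end, then $\sum X_i\ge(1+3\alpha)bt$. Since $\alpha\le1/6$, we have
\[
(1+3\alpha)\log z\ge(1+3\alpha)(\alpha-\alpha^2/2)\ge\alpha+9\alpha^2/4,
\]
and Lemma~\ref{Chernoff}(a) gives
\[
\pr(B\subseteq A\text{ at the end})\le\exp[-\alpha^2bt]\le n^{-2}.
\]
So for each $x$, the final number of $b$-subsets of $N(x)\cap A$ has expectation at most $(eq/b)^bn^{-2}$.
If (E4) holds at $x$, this number is at least $(\eps q/b)^b$. By Markov's inequality and a union bound over $x$,
the probability of (E4) is at most $(e/\eps)^b/n=o(1)$.

\medskip\noindent
\emph{Alarm} (E5).
By Lemma~\ref{Lwalk}(b) with $B=\{y\}$, a given $W_y$ grows by more than $\alpha t$ in a given round with probability at most
$(3\eps)^{\alpha t-1}=n^{-\omega(1)}$. There are $n$ vertices and at most $n(\alpha t+1)$ rounds, so (E5) also has probability $o(1)$.

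\medskip
Lemma~\ref{Lalarm}, and with it Theorem~\ref{main}, is now proved. \qed

\medskip\noindent
\emph{Remark.}
The only property of the coloring constraints used above is that a colored neighbor of $y$ forbids at most one color of $S_y$.
So the same proof gives Theorem~\ref{main} for correspondence coloring in the sense of Dvo\v{r}\'ak and Postle \cite{DP},
with ``$u$ has color $\gamma$'' read as ``the color of $u$ forbids $\gamma$.''
On the other hand, \eqref{flow} uses the fact that all lists have the same size, and we do not address the conjecture of
\cite{KK2} that $|S_v|=d_G(v)+1$ suffices.

\end{document}
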